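\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rm}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title{Hantzsche--Wendt and polyhedral homotopy spheres are standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every homotopy $4$-sphere obtained by surgering a mapping torus of the Hantzsche--Wendt manifold, or of a tetrahedral or icosahedral space form, is diffeomorphic to $S^4$. This extends results of Zeeman, Gordon and Pao on twist-spun knots.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Fifty years ago Cappell and Shaneson \cite{cs} built homotopy $4$-spheres out of the $3$-torus. Their construction applies to any closed oriented $3$-manifold $M$. Take an orientation preserving diffeomorphism $\varphi$ of $M$ which is the identity near a point $p$, form the mapping torus $X_\varphi$, and surger the circle $\sigma$ traced by $p$. The two framings give two manifolds $\Sigma^0_\varphi$ and $\Sigma^1_\varphi$. They are homotopy spheres exactly when $\varphi_*$ is \emph{meridianal}, that is, when the elements $g^{-1}\varphi_*(g)$ normally generate $\pi_1(M)$. The belt sphere is then a fibered $2$-knot with closed fiber $M$, and the commutator subgroup of its group is $\pi_1(M)$. Every fibered $2$-knot in a homotopy sphere arises in this way, and the Gluck twist on it exchanges the two surgeries. We call $\varphi$ \emph{standard} if both surgeries are diffeomorphic to $S^4$.

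Only one flat manifold other than $T^3$ can be used. It is the Hantzsche--Wendt manifold $H=\R^3/\Gamma_H$, where $\Gamma_H$ is generated by
\[
x(a,b,c)=(a+\tfrac12,\ \tfrac12-b,\ -c),\qquad y(a,b,c)=(-a,\ b+\tfrac12,\ \tfrac12-c).
\]
Its homotopy spheres form an infinite sequence of pairs, given by the affine maps
\[
f_k(a,b,c)=(c+\tfrac k2,\ a,\ b),\qquad k\in\Z .
\]
Hillman classified the resulting knots topologically (\cite[Chapters 16--17]{h1}, \cite{h2}). There are two knot groups, called $G(+)$ and $G(-)$, according to the parity of $k$. The case $k=0$ is the $3$-twist spin of the figure eight knot, so it is standard by Zeeman \cite{z} and Gordon \cite{go}. We know of no earlier result on the smooth type for any odd $k$, and of no earlier smooth knot in $S^4$ with group $G(-)$.

The spherical fibers were studied by Plotnick and Suciu \cite{ps}, who also obtained knots in homotopy spheres. The branched twist spins among these lie in $S^4$ by Pao \cite{p}. But a tetrahedral or icosahedral fiber carries two or four kinds of monodromy, and in general only one of them is a twist spin. (For prism fibers, which we do not treat, see \cite{j} and the references there.) Here we settle the Hantzsche--Wendt, tetrahedral and icosahedral cases, for all monodromies and both framings.

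\begin{Thm}\label{main}
Let $K$ be a smooth fibered $2$-knot in a homotopy $4$-sphere $\Sigma$. If the commutator subgroup of $\pi_1(\Sigma-K)$ is virtually abelian but not nilpotent, then $\Sigma$ is diffeomorphic to $S^4$.
\end{Thm}

In particular the Gluck twists on all these knots are standard. Combined with Hillman's classification, the theorem also shows that every locally flat $2$-knot with group $G(\pm)$ is topologically equivalent to a smooth fibered knot in the standard $S^4$.

The main tool comes from Akbulut \cite{a}, who passed from one member of a Cappell--Shaneson sequence to the next by introducing a cancelling pair of $2$- and $3$-handles. We use this move in the form given to it by Gompf \cite{g}. For $H$ it changes $k$ by two, so we also need one standard example with $k$ odd. We find it by fibering the same homotopy spheres in other ways. In the spherical case all the monodromies are reached by twisting along tori which turn out to be unknotted.

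\section{The proof}

\subsection{Preliminaries}

Homotopic circles in a $4$-manifold are isotopic. So the unordered pair $\{\Sigma^0_\varphi,\Sigma^1_\varphi\}$ depends only on $X_\varphi$ and on the conjugacy class of $\sigma$ in $\pi_1(X_\varphi)$. We will use three known facts.

\begin{itemize}
\item[(a)] If $M$ is a cyclic branched cover of a knot in $S^3$, $p$ lies on the branch set, and $\varphi$ is the canonical deck transformation (straightened near $p$), then $\varphi$ is standard. One surgery is $S^4$ containing the twist spin of the knot \cite{z}, and its Gluck twist is again $S^4$ \cite{go}.

\item[(b)] If $M$ has an effective circle action $g_\theta$ with a fixed point, then $\Sigma^0_\varphi\approx\Sigma^1_\varphi$ for every $\varphi$ (compare \cite{gl}). Indeed, we may take $p$ to be the fixed point, and then $(m,\theta)\mapsto(g_\theta(m),\theta)$ is a diffeomorphism of $X_\varphi$ which changes the framing of $\sigma$. This applies to lens spaces and, by equivariant connected sum, to their connected sums.

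\item[(c)] Every multiplicity one surgery on an unknotted torus in $S^4$ gives $S^4$ (Montesinos \cite{m2}; see also \cite{ns}). Here \emph{unknotted} means that the torus bounds a solid torus.
\end{itemize}

Let $M$ be the closed fiber of the knot in Theorem \ref{main}. By geometrization, $M$ is spherical, flat, $S^1\times S^2$, or $\R P^3\#\R P^3$. A meridianal automorphism induces a meridianal automorphism on the quotient by any invariant normal subgroup, and the groups $\Z$ and $\Z_2$ have none. This excludes $S^1\times S^2$, $\R P^3\#\R P^3$, and the flat manifolds with $b_1=1$. Since $\pi_1(T^3)$ is nilpotent, $M$ is either $H$ or spherical.

Write $M=\widetilde M/\Gamma$, and let $N$ be the normalizer of $\Gamma$ in the affine group of $\R^3$, respectively in $SO(4)$. The map $\varphi$ is isotopic to an affine map (by \cite{w} and Bieberbach's theorem), respectively to an isometry \cite{mc}. Hence there is an $f\in N$, inducing $\varphi_*$ by conjugation, such that
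\[
X_\varphi=(\widetilde M\times\R)/\langle\Gamma,(f,+1)\rangle
\]
and $\sigma$ is the class of $(f,+1)$. The pair of surgeries does not change if $f$ is inverted, conjugated in $N$, or moved along a path in $N$. We call $f$ standard if $\varphi$ is.

\subsection{The Hantzsche--Wendt manifold: from $k$ to $k+2$}

The translations in $\Gamma_H$ form the lattice $\Z^3=\langle e_1,e_2,e_3\rangle$, with $x^2=e_1$ and $y^2=e_2$. The linear parts form the group $V\cong\Z_2^2$ of diagonal sign matrices of determinant one. The centralizer of $\Gamma_H$ in the affine group is trivial, so $f$ is determined by $\varphi_*$. The translations in $N$ are those in $\frac12\Z^3$. The rotation $\rho=f_0$ lies in $N$ and sends $e_1\mapsto e_2\mapsto e_3\mapsto e_1$.

The linear part of $f$ normalizes $V$ and $\Z^3$, so it is a signed permutation matrix. As $f$ is meridianal on $V$, the permutation is a $3$-cycle. After inverting $f$ if necessary, its linear part lies in $V\rho$, and after conjugating by an element of $\Gamma_H$ it equals $\rho$. Thus $f=\rho+v$ with $v\in\frac12\Z^3$. Conjugation by $w\in\frac12\Z^3$ adds $w-\rho w$ to $v$, and this is an arbitrary vector of $\frac12\Z^3$ with coordinate sum zero. So we may assume that $f=f_k$, where $k$ is twice the coordinate sum of $v$. Note that
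\begin{equation}\label{cube}
f_k^3\ \text{ is the translation by }\ \tfrac k2(1,1,1).
\end{equation}

Here is Gompf's form of the move of \cite{a}. The extra $2$-handle appears in it as the vanishing cycle $\varphi(\alpha)-\alpha$ of a fishtail neighborhood of $T$.

\begin{Lem}[{\cite[Theorem 2.1]{g}}]\label{gompf}
Suppose a torus $T\subset M$ contains a circle $\alpha$ through $p$ and also its image $\varphi(\alpha)$, with $\alpha\cap\varphi(\alpha)$ connected and $\alpha\cdot\varphi(\alpha)=\pm1$ in $T$. Suppose $\varphi$ carries the framing of $\alpha$ induced by $T$ to the framing of $\varphi(\alpha)$ induced by $T$. Let $\delta$ be a Dehn twist along $T$ parallel to $\varphi(\alpha)-\alpha$, supported in a collar on one side of $T$. Then $\Sigma^\epsilon_{\delta^n\varphi}\approx\Sigma^\epsilon_\varphi$ for all $n\in\Z$ and $\epsilon=0,1$.
\end{Lem}

\begin{Lem}\label{step}
The maps $f_k$ and $f_{k+2}$ give the same pair of manifolds.
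\end{Lem}

\begin{proof}
The group $\Gamma_H$ acts on the coordinate $c$ through the reflections in $0$ and $\frac14$, with kernel $\langle e_1,e_2\rangle$. So the plane $c=\frac18$ projects to an embedded torus $T\subset H$. The two sides of $T$ have fundamental groups $\langle x,e_2\rangle$ and $\langle y,e_1\rangle$. Let $\tilde p=(0,0,\frac18)$, with image $p$, and let $\alpha\subset T$ be the image of the line $\tilde p+\R e_1$.

The lines parallel to $e_2$ project to the fibers of a Seifert fibration of $H$. Both $f_k(\tilde p+\R e_1)$ and $\tilde p+\R e_2$ give regular fibers. Translate the first line to the second, together with a thin tubular neighborhood, along a path from $f_k(\tilde p)$ to $\tilde p$ which avoids the exceptional fibers. Extend this motion to an isotopy of $H$. It deforms the map induced by $f_k$ to a diffeomorphism which fixes $p$, acts on $\Gamma_H$ as conjugation by $f_k$, and is given near $\alpha$ by $\tilde p+w\mapsto\tilde p+\rho w$.

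Now straighten this map in a small ball about $p$ by the formula
\[
\varphi(\tilde p+w)=\tilde p+R_{|w|}\,w .
\]
As $r$ decreases, the rotation $R_r$ goes from $\rho$ to the identity in two stages. First it is composed with a quarter turn about $e_3$, which brings $R_re_1$ from $e_2$ to $e_1$. Then it is composed with a rotation about $e_1$. Since $R_re_1$ always lies in the plane of $e_1$ and $e_2$, the curve $\varphi(\alpha)$ lies in $T$. It has class $e_2$, and it crosses $\alpha$ once, along a common arc.

Along $\varphi(\alpha)$ we must compare the normal field $e_3$ with the image of the normal field $e_3$ of $\alpha$. The angle between them is constant outside the ball. Inside the ball it is an even function of the parameter along $\alpha$. So its total winding is zero, and Lemma \ref{gompf} applies.

Put the collar on the side of $T$ with group $\langle y,e_1\rangle$. Then $\delta_*$ is the identity on $\langle x,e_2\rangle$, and it conjugates $\langle y,e_1\rangle$ by $(e_2e_1^{-1})^{\pm1}$. But $e_2$ is central in $\langle y,e_1\rangle$ and $e_1$ is central in $\langle x,e_2\rangle$. So $\delta_*$ is conjugation by $e_1^{\mp1}$ on all of $\Gamma_H$. Hence $\delta^n\varphi$ corresponds to $f_{k\mp2n}$.
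\end{proof}

The manifold $H$ is the $3$-fold cyclic branched cover of the figure eight knot. The deck transformation induces an automorphism of order three, so by \eqref{cube} it corresponds to $f_0$. By (a) and Lemma \ref{step}, $f_k$ is standard for every even $k$.

\subsection{The Hantzsche--Wendt manifold: odd $k$}

We use Plotnick's description \cite{pl} of a homotopy sphere by a twin of $2$-spheres. Lens space fillings have been used before to recognize such manifolds, see \cite{hkm,j}.

Let $F$ be a genus one surface with one boundary circle, and let $s_1,s_2$ be the Dehn twists about two curves which meet once. They identify the mapping class group of $F$ with the $3$-strand braid group. The open book $M(\beta)$ with monodromy $\beta$ is the double cover of $S^3$ branched over the closure of the braid $\beta$. Put
\[
\Phi=s_1s_2^{-1},\qquad h=(s_1s_2)^3=s_2s_1^2s_2s_1^2=s_1s_2^2s_1s_2^2 .
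\]
Then $\Phi$ is the monodromy of the figure eight knot, and $h$ is central and acts as $-1$ on $H_1(F)$. Represent $h$ by the hyperelliptic involution, corrected by a half twist in a collar of $\partial F$. Represent $\Phi$ by a map which commutes with the involution and is supported off that collar. These two diffeomorphisms commute and fix $\partial F$. Set
\[
A=\Phi h,\qquad B=\Phi^2h^{-1},\qquad C=AB=\Phi^3 .
\]
Let $Y$ be the $F$-bundle over $T^2$ defined by the action of $\pi_1(T^2)=\langle A,B\rangle$. Its boundary is $\partial F\times T^2$.

A basis $(u,w)$ of $\pi_1(T^2)$ gives a splitting $T^2=S^1_u\times S^1_w$. The manifold
\[
Y\cup(\partial F\times D^2_u\times S^1_w)
\]
is the mapping torus of the diffeomorphism of $M(u)$ induced by $w$. Let $\Sigma(u,w)$ be its surgery along $\{\mathrm{pt}\}\times\{0\}\times S^1_w$ with the product framing. Inverting $u$ or $w$ changes nothing. Replacing $w$ by $wu^{\pm1}$ rotates $D^2_u$ once along this circle, so it keeps the mapping torus and the circle and gives the other framing.

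Write $\partial F$ as a union of two arcs $I$ and $I'$. Performing the surgery on $I'\times D^2_u\times S^1_w$ shows that
\[
\Sigma(u,w)=Y\cup(I\times D^2_u\times S^1_w)\cup(I'\times S^1_u\times D^2_w)\cup(\partial I\times D^2_u\times D^2_w).
\]
A half rotation of $\partial F$ exchanges $I$ and $I'$, and it extends over $Y$. Therefore $\Sigma(u,w)\approx\Sigma(w,u)$.

So the three manifolds $\Sigma(A,B)$, $\Sigma(A,C)$ and $\Sigma(B,C)$ fiber in the following ways.

\smallskip
\emph{Fiber $M(A)$.} The two surgeries are $\Sigma(A,B)$ and $\Sigma(A,C)$. The braid $A=s_1^3s_2s_1^2$ is conjugate to $s_1^5s_2$, so $M(A)=L(5,1)$ up to orientation. On $H_1(M(A))=\Z_5$ the map $A=-\Phi$ acts trivially, so $B=-\Phi^2$ acts as $-1$. The orientation preserving mapping class group of $L(5,1)$ has order two \cite{mc}. Hence the monodromy is isotopic to the covering involution over the $(2,5)$ torus knot. If $t$ is the class of a section of its mapping torus, then $gtg^{-1}=g^2t$ for $g\in\Z_5$, so all sections are conjugate (as in \cite{t}). By (a),
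\[
\Sigma(A,B)\approx\Sigma(A,C)\approx S^4 .
\]

\emph{Fiber $M(B)$.} The two surgeries are $\Sigma(B,A)$ and $\Sigma(B,C)$. By the braid relation,
\[
B^{-1}=\Phi^{-2}h=s_2s_1^{-1}s_2^3s_1s_2^2=s_2^2s_1^3s_2 ,
\]
which is conjugate to $s_1^3s_2^3$. The closure of this braid is a sum of two trefoils, so $M(B)$ is a connected sum of two lens spaces. By (b),
\[
\Sigma(B,C)\approx\Sigma(B,A)\approx S^4 .
\]

\emph{Fiber $M(C)$.} This is the $3$-fold branched cover of the figure eight knot, that is, $H$. The two surgeries are $\Sigma(C,A)$ and $\Sigma(C,B)$, and we have just seen that both are $S^4$. So the diffeomorphism of $H$ induced by $A$ is standard, and it corresponds to some $f_k$. Its cube $A^3=Ch^3$ acts as $-1$ on
\[
H_1(H)=\operatorname{coker}(\Phi^3-1)\cong\Z_4^2 ,
\]
which is a nontrivial action. For even $k$, \eqref{cube} shows that $f_k^3\in\Gamma_H$, so that $f_k^3$ acts trivially on $H_1(H)$. Hence $k$ is odd.

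\smallskip
By Lemma \ref{step}, every $f_k$ is standard. This proves the theorem for $M=H$.

\subsection{Spherical fibers}

Write $SO(4)=(S^3\times S^3)/\pm(1,1)$. After conjugating in $O(4)$, the noncyclic group $\Gamma$ lies in the image of $S^1\times S^3$. The second factor maps it onto a dihedral, tetrahedral, octahedral or icosahedral group $G\subset SO(3)$, with central kernel \cite{mc}. Since $\Gamma$ is not nilpotent, $G\neq\Z_2^2$. The other dihedral groups and the octahedral group have characteristic subgroups of index two, so they have no meridianal automorphism. Thus $G=A_4$ or $A_5$.

Let $f=(l,q)$, and let $R\in SO(3)$ be the image of $q$. It normalizes $G$, and it is determined by the automorphism of $G$ induced by $\varphi_*$. As this automorphism is meridianal, $R\in S_4- A_4$ in the first case and $R\in A_5-\{1\}$ in the second.

We can move $l$ to the quaternion $j$ along a path in $N$. If $\Gamma$ has trivial image in the first factor $S^1/\pm1$, this holds because $S^3\times1$ centralizes $\Gamma$. Otherwise $l$ normalizes that image and acts nontrivially on it. Then $l\in S^1j$, and we use the fact that $S^1\times1$ centralizes $\Gamma$. It follows that, for a given $M$, the pair of surgeries depends only on the $G$-conjugacy class of $R$. These classes are determined by the angle of $R$, which is
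\begin{equation}\label{angles}
\pi\ \text{ or }\ \tfrac{\pi}{2}\quad(G=A_4),\qquad\quad
\pi,\ \tfrac{4\pi}{5},\ \tfrac{2\pi}{3}\ \text{ or }\ \tfrac{2\pi}{5}\quad(G=A_5).
\end{equation}
So it suffices to find a standard diffeomorphism of $M$ with each of these angles.

The Hopf fibration makes $M$ a Seifert manifold over $S^2/G=S^2(2,3,m)$, with $m=3$ or $5$. Let $\tau$ be the Montesinos involution \cite{m1}. It reverses the fibers and covers the reflection of the base in the circle through the three cone points, and $M/\tau=S^3$. Call the cone points $Q$, $P$ and $P'$, of orders $2$, $3$ and $m$, and let $c$ be the fiber over $P$.

Over each of the three edges of the circle, the fixed set $\widetilde J$ of $\tau$ has two strands. Near a fiber of order $\nu$ we have $\tau(d,z)=(\bar d,\bar z)$ on $D^2\times S^1$, and the projection to the base is $d^{\nu}z^{-\beta}$ with $\beta$ prime to $\nu$. So the strands pass straight through the fibers of odd order, and turn back at the fiber of order two. Hence $\widetilde J$ is a single circle, which $c$ cuts into two arcs. The arc $a_1$ lies over the path $PQP$, and the arc $a_2$ lies over $PP'QP'P$.

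Let $J\subset S^3$ be the branch knot, take $p\in\widetilde J$, and let $S\subset S^4$ be the $2$-twist spin of $J$. By \cite{z}, $S$ is fibered with closed fiber $M$ and monodromy $\tau$. Its group is $\Gamma\rtimes\langle t\rangle$, where $t$ is a meridian, and the quotient by $t^2$ is the orbifold group of $(S^3,J)$.

For $g\in\Gamma$, let $U\subset M$ be a solid torus whose core passes through $p$ and represents $g$. Regard $T_g=\partial U$ as a torus in a fiber of $S$. It is obtained from $S$ by attaching a $1$-handle along $g$. Homotopic arcs in a $4$-manifold are isotopic, and a $1$-handle compatible with the orientation is determined by its core. So the isotopy class of $T_g$ depends only on the double coset $\langle t\rangle g\langle t\rangle$ \cite{b}.

\begin{Lem}\label{push}
If $T_g$ is unknotted, then for each $n\in\Z$ there is a standard diffeomorphism of $M$ which acts on $\Gamma$ as $\tau_*$ composed with conjugation by $g^n$.
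\end{Lem}

\begin{proof}
Composing the monodromy with a Dehn twist along $\partial U$, in any direction, is a multiplicity one surgery on $T_g$. By (c) the result is $S^4$. The twist in a longitudinal direction acts on $\Gamma$ as conjugation by $g^{\pm1}$. The twist in the meridional direction is undone by rotating $U$ once about its core, so it only changes the framing of $\sigma$. Thus both framings occur.
\end{proof}

The next lemma is a form of Satoh's observation \cite{s} that a $1$-handle allows a crossing change in a twist-spun knot. The \emph{core} of a trivial $2$-string tangle is the arc covered by the core of its double branched cover.

\begin{Lem}\label{tube}
Let $(D,\kappa)$ be a trivial tangle with two oriented strings and core $\gamma$. Let $Z\subset D\times S^1$ be obtained from $\kappa\times S^1$ by attaching a $1$-handle along $\gamma\times\{\mathrm{pt}\}$, compatibly with the orientation. If $\psi$ is an orientation preserving diffeomorphism of $\partial D$ which fixes the four endpoints, then $\psi\times\mathrm{id}$ extends to a diffeomorphism of the pair $(D\times S^1,Z)$.
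\end{Lem}

\begin{proof}
Let $D$ be the unit ball. Let $\eta\geq0$ be a small radial function, constant and positive near the center and zero near $\partial D$. Consider the surfaces
\[
Z_\lambda=\{x_3=0,\ \ x_1x_2=\eta\cdot(\lambda+\cos\theta)\}\subset D\times S^1 .
\]
For $\lambda>1$ this is isotopic to $\kappa\times S^1$. As $\lambda$ decreases through $1$, a $1$-handle is attached along the core, which lies on the line $x_1=x_2$, $x_3=0$. We may assume that this handle is compatible with the orientation, by first turning one string over. The surfaces with $|\lambda|<1$ are isotopic rel boundary, so we can take $Z=Z_0$.

The disk $\Delta=\{x_1=-x_2\}$ separates the two strings. The Dehn twist about $\partial\Delta$ extends over $D$ by rotating the disks parallel to $\Delta$ about $\gamma$. This preserves $\kappa\times S^1$ and the core of the handle, so it preserves $Z$ after an isotopy. Next, $Z_0$ is invariant under
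\[
(x_1,x_2,x_3,\theta)\mapsto(-x_2,x_1,x_3,\theta+\pi).
\]
So the Dehn twist about the boundary of the disk $\{x_1=x_2\}$ also extends. These two twists generate the pure mapping class group of the four-pointed sphere.
\end{proof}

A $\tau$-invariant neighborhood of $c$ covers a trivial tangle $(D,\kappa)$ of $J$, with core $\gamma=c/\tau$. Let $g_i$ be the loop formed by $a_i$ and one half of $c$. We take $p$ on the other arc of $\widetilde J$, outside this neighborhood, and join it to the loop along $\widetilde J$. The two halves of $c$ give elements which are conjugate by $t$.

\begin{Lem}\label{unknot}
The tori $T_{g_1}$ and $T_{g_2}$ are unknotted.
\end{Lem}

\begin{proof}
When $J$ is cut open at $p$ and twist spun, $D$ sweeps out a copy of $D\times S^1$ which meets $S$ in $\kappa\times S^1$. The $1$-handle along $\gamma\times\{\mathrm{pt}\}$ has the double coset of $g_i$, so it produces $T_{g_i}$.

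On the boundary of the neighborhood of $c$, choose a basis consisting of a section $o$ and a regular fiber $\xi$. The meridian is $3o+\beta\xi$ for some $\beta$. The pure mapping class group of $(\partial D,\partial\kappa)$ acts on slopes as the level two congruence subgroup. So some $\psi$ exchanges the meridian for the slope $o+\beta\xi$, which is congruent to it modulo $2$. Regluing $D$ by $\psi$ gives a knot $J'$. Its double branched cover $M'$ is Seifert fibered over $S^2(2,m)$, and the new core $c'$ is a regular fiber. By Lemma \ref{tube},
\[
(S^4,T_{g_i})\approx(S^4,T_{g'}),
\]
where $T_{g'}$ is built in the same way from the $2$-twist spin of $J'$, and $g'$ is formed by $a_i$ and one half of $c'$.

The manifold $M'$ is the union of neighborhoods of its two exceptional fibers. Its fundamental group is cyclic of odd order, and the covering involution $\tau'$ acts on it by inversion. Let $c_2$ be the fiber of order two. Then, for suitable orientations,
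\[
(g')^2=g'\,\tau'_*(g')^{-1}=c'=c_2^2 ,
\]
and so $g'=c_2$. We may therefore take $U$ to be a Heegaard solid torus of $M'$. The complementary solid torus lies in a fiber of the twist spin, and $T_{g'}$ is its boundary.
\end{proof}

It remains to compute the angles. Lift $\widetilde J$ to the orbifold cover $S^2$ of the base. By the description above, the lift runs in a constant direction along the mirror of a reflection $r_1$ which covers $\tau$. Thus $\tau$ acts on $G$ as conjugation by the half turn $\iota=-r_1$. By Lemmas \ref{push} and \ref{unknot}, the rotations $R=\iota g_i^{\,n}$ all come from standard diffeomorphisms. (From now on $g_i$ denotes its image in $G$.)

Say that $a_1$ lifts to an arc from a vertex $P_0$ to a vertex $P_1$, with midpoint $Q_0$. Let $q_0$ be the half turn about $Q_0$. Both $g_1$ and $q_0$ take $P_0$ to $P_1$. The element $q_0$ commutes with $r_1$. The element $g_1$ does not, because their commutator is conjugate to the image of $c^{\pm1}$, which has order three. Hence $g_1$ is $q_0$ followed by a rotation through $\pm2\pi/3$ about $P_1$.

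Let $r_1,r_2,r_3$ be the reflections in the sides of a fundamental triangle with side $Q_0P_1$, where $r_2$ fixes $Q_0$ and $r_3$ fixes $P_1$. Then $q_0=r_1r_2$, and $g_1$ is either $r_3r_2$ or its conjugate by $r_1$. We may take $g_1=r_3r_2$, a rotation through $2\pi/m$. We obtain the following angles.

\begin{itemize}
\item The rotation $\iota$ has angle $\pi$.

\item The rotation $\iota g_1=-r_1r_3r_2$ is the negative of a Coxeter element. The Coxeter number is $4$ for $m=3$ and $10$ for $m=5$. So the angle is $\pi/2$, respectively $4\pi/5$.

\item Let $m=5$, and lift to unit quaternions. Since $\iota$ is purely imaginary, $|\operatorname{Re}(\iota g_1^n)|$ is proportional to $|\sin(n\pi/5)|$. It equals $\cos(2\pi/5)$ for $n=1$. So for $n=2$ it equals $2\cos(\pi/5)\cos(2\pi/5)=\frac12$, and $\iota g_1^2$ has angle $2\pi/3$.

\item Let $m=5$. The arc $a_2$ lifts to an arc from $P_1$ to a vertex $P_2$. Its midpoint $Q_1$ is the next vertex of order two on the mirror. The centralizer of $\iota$ in $A_5$ is $\Z_2^2$, so the half turn about $Q_1$ is $q_0\iota$, and $P_2=-P_0$. As before, $g_2$ is $q_0\iota$ followed by a rotation through $\pm2\pi/3$ about the axis of $P_0$. So $g_2\iota$ is $q_0$ followed by such a rotation. By the computation of $g_1$, with $P_0$ in place of $P_1$, this has angle $2\pi/5$. Hence so does its conjugate $\iota g_2$.
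\end{itemize}

These are all the angles in \eqref{angles}, and Theorem \ref{main} is proved. \qed

\begin{Rm}
The proofs of Lemmas \ref{push} and \ref{unknot} do not use the finiteness of $\Gamma$. They apply to any Montesinos knot with three rational tangles, one of which has order two, and so give further standard homotopy spheres whose fibers have hyperbolic base orbifolds. For those fibers we have no list of the meridianal automorphisms, and we do not claim to reach all of them. Nor have we treated the Nil-manifolds over $S^2(3,3,3)$, which also occur in Hillman's classification. They contain no incompressible torus to play the role of $T$ in Lemma \ref{step}, and their first homology is not cyclic, so the tori $T_g$ of their $2$-twist spins are knotted.
\end{Rm}

\end{document}
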